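\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}

\newcommand{\acat}[1]{\mathsf{a}_{#1}}
\newcommand{\cacat}[1]{\hat{\mathsf{a}}_{#1}}
\newcommand{\sets}{\mathsf{Sets}}
\newcommand{\ccat}{\mathsf{c}}
\newcommand{\presh}{\mathsf{PreSh}}
\newcommand{\qcoh}[1]{\mathsf{QCoh}(#1)}
\newcommand{\oc}[1]{\mathsf{#1}}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\sa}{\mathcal{A}}
\newcommand{\sfam}{\mathcal{F}}
\newcommand{\defs}{\mathsf{Def}_{\sfam}}
\newcommand{\defm}[1]{\mathsf{Def}_{#1}}
\newcommand{\df}{\mathsf{D}}
\newcommand{\mc}{\mathsf{MC}}
\newcommand{\ch}{\mathsf{H}}
\newcommand{\hh}{\mathsf{HH}}
\newcommand{\cc}{\mathsf{C}}
\newcommand{\shhom}{\mathcal{H}om}
\newcommand{\mas}[1]{\langle #1 \rangle}

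\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\hmm}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\mor}{Mor}

\title[Hulls of noncommutative deformation functors]{A direct
construction of the hull for noncommutative deformations of presheaves
and sheaves of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Eriksen's theorem that the
noncommutative deformation functor of a finite family of presheaves, or
of quasi-coherent sheaves, of modules has a pro-representing hull
determined by global Hochschild cohomology and its generalized Massey
products.

The hull and its versal family are written down in one step from a
linear splitting of the global Hochschild complex. Versality follows
from two elementary lemmas on nilpotent coefficients. We use neither
obstruction theory, Schlessinger's criteria, nor $A_\infty$-algebras.
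The ground field is arbitrary, and only the first cohomology has to be
finite dimensional.
\end{abstract}

\maketitle

\section*{Introduction}

Since Schlessinger \cite{schl68}, to solve a formal deformation problem
has meant to find a pro-representing hull for a functor of Artin rings.
In Laudal \cite{laud02}, this was done for the simultaneous deformations
of $p$ modules over an associative algebra, with parameters in the
category $\acat p$ of $p$-pointed noncommutative Artin rings. The theory
was extended to presheaves and sheaves of modules in Eriksen
\cite{erik10}, where the role of the Ext groups is played by global
Hochschild cohomology.

We shall give a simple proof of the two main theorems of \cite{erik10},
in the following explicit form. Throughout, $k$ is a field.

\begin{ithm} \label{i:presh}
Let $\sfam = \{ \sh F_1, \dots, \sh F_p \}$ be presheaves of left
modules over a presheaf $\sa$ of $k$-algebras on a small category
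$\ccat$, and put $\ch^n_{ij} = \hh^n(\ccat, \sa, \shhom_k(\sh F_j, \sh
F_i))$. Assume that all $\ch^1_{ij}$ are finite dimensional. Then the
noncommutative deformation functor $\defs: \acat p \to \sets$ has a
pro-representing hull, determined by the spaces $\ch^1_{ij}$,
$\ch^2_{ij}$ and generalized Massey products. It is the quotient of the
free formal matrix ring on the spaces $(\ch^1_{ij})^*$ by the closed
ideal generated by the series
    \[ \sum_w \lambda(\mas w) \, w, \qquad \lambda \in (\ch^2_{ij})^*, \]
where $w$ runs through the monomials of length at least two, and $\mas
w$ is the generalized Massey product given by (\ref{e:rec}) below.
\end{ithm}

\begin{ithm} \label{i:qc}
Let $\sfam = \{ \sh F_1, \dots, \sh F_p \}$ be quasi-coherent left
modules on a ringed space $(X,\sa)$ over $k$ with a good $\sa$-affine
open cover $\oc U$, and put $\ch^n_{ij} = \hh^n(\oc U, \sa,
\shhom_k(\sh F_j, \sh F_i))$. If all $\ch^1_{ij}$ are finite
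dimensional, then the conclusion of theorem \ref{i:presh} holds for the
functor $\defs^{qc}$ of quasi-coherent deformations.
\end{ithm}

In \cite{erik10}, it is also assumed that $k$ is algebraically closed
and that the spaces $\ch^2_{ij}$ are finite dimensional.

Results of this kind have been proved by two methods. The first starts
from an obstruction theory. In Laudal \cite{laud02} and Eriksen
\cite{erik10}, the relations and the versal family are built order by
order, the choices at successive orders are made compatible, and
smoothness is then checked on small surjections. In Kawamata
\cite{kawa23}, the hull comes from a noncommutative version of
Schlessinger's theorem, and the relations from a second induction. The
other method passes from a differential graded (dg) algebra to its
minimal $A_\infty$-model by Kadeishvili's theorem, and transports
solutions of the Maurer--Cartan equation along $A_\infty$-morphisms. See
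Segal \cite{sega08} and Wang-Erickson \cite{wang20} for modules, and
Kawamata \cite{kawa21} for coherent sheaves on a variety. These three
papers are the closest to ours, and they obtain presentations of the
same form in their settings.

Our proof needs the machinery of neither method. A splitting of the
cochain complex gives a homotopy $h$. We show that the solutions of $dx
+ x^2 = 0$ with $hx = 0$ are exactly the points of the ring in theorem
\ref{i:presh}, and that any solution is brought into this form by
repeated conjugation with $1 - hx$. The hull property can be read off
from these two facts.

The devices involved are classical. Lemma \ref{l:slice} is the
associative form of an argument of Kuranishi \cite{kura65}. For dg Lie
algebras and commutative parameters in characteristic $0$, see Goldman,
Millson \cite{gol-mil90} and Manetti \cite{mane99}, section 4, where
versality still rests on obstruction theory. We replace that step by the
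gauge fixing of lemma \ref{l:gauge}, an idea familiar from analytic
deformation theory; compare Wei \cite{wei23}, section 5.3. The recursion
(\ref{e:rec}) is the degree one part of those of Chen \cite{chen77} and
Merkulov \cite{merk99}. The product on cochains is a cup product of the
type used in Gerstenhaber, Schack \cite{ger-sch88}, and proposition
\ref{p:mc} is found in Segal \cite{sega08} in the case of modules. What
we contribute is the observation that these devices suffice, and a
complete proof along these lines for arbitrary $\ccat$ and $\sa$.

In section \ref{s:functors}, we construct the hull for any matric dg
algebra. In sections \ref{s:coh} and \ref{s:presh}, we show that the
global Hochschild complex is such an algebra and that it describes
$\defs$, which proves theorem \ref{i:presh}. Theorem \ref{i:qc} is
deduced in section \ref{s:qcoh}, and section \ref{s:example} contains an
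example. From \cite{erik10}, we use only definitions.

\section{Functors of noncommutative Artin rings} \label{s:functors}

A \emph{$p$-pointed algebra} is an associative $k$-algebra $R$ with
homomorphisms $k^p \to R \to k^p$ whose composition is the identity, and
morphisms are required to respect both maps. We write $I = I(R)$ for the
kernel of $R \to k^p$, $e_1, \dots, e_p$ for the standard idempotents,
and $J_{ij} = e_i J e_j$ for any ideal $J \subseteq R$. The category
$\acat p$ consists of the finite dimensional $R$ with $I$ nilpotent, and
$\cacat p$ of those $R$ that are separated and complete in the $I$-adic
topology and have $R/I^n \in \acat p$ for all $n \ge 1$.

A \emph{pro-representing hull} of a functor $\df: \acat p \to \sets$ is
an algebra $H \in \cacat p$ with a morphism $\mor(H,-) \to \df$, or
equivalently an element of $\varprojlim \df(H/I(H)^n)$, such that
\begin{enumerate}
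\item[(i)] $\mor(H,R) \to \mor(H,S) \times_{\df(S)} \df(R)$ is
surjective for every surjection $R \to S$ in $\acat p$,
\item[(ii)] $\mor(H,R) \to \df(R)$ is bijective when $I(R)^2 = 0$.
\end{enumerate}

Let $E$ be a \emph{matric dg algebra}, i.e.\ an associative dg algebra
over $k$ with orthogonal idempotents $e_1, \dots, e_p \in E^0$ such that
$\sum e_i = 1$ and $de_i = 0$. We put $E_{ij} = e_i E e_j$. For an ideal
$J$ in $R \in \acat p$, we write
    \[ E(J) = \bigoplus_{i,j} E_{ij} \otimes_k J_{ij}, \]
and similarly for other doubly indexed families of vector spaces. Then
$E(R)$ is a dg algebra with $(f \otimes r)(f' \otimes r') = ff' \otimes
rr'$, and $E(J) E(J') \subseteq E(JJ')$. Let
    \[ \mc(R) = \{ x \in E^1(I): dx + x^2 = 0 \}, \qquad
    G(R) = 1 + E^0(I). \]
The group $G(R)$ acts on $\mc(R)$ by $x \cdot g = g^{-1}(xg + dg)$.
Indeed, this action conjugates the operator $d + x$ on $E(R)$ by $g$,
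and the square of this operator is left multiplication by $dx + x^2$. We
shall find a hull for the functor $\defm E(R) = \mc(R)/G(R)$.

Choose decompositions $E^n_{ij} = B^n_{ij} \oplus \ch^n_{ij} \oplus
L^n_{ij}$, where $B^n_{ij}$ is the space of coboundaries and $B^n_{ij}
\oplus \ch^n_{ij}$ is the space of cocycles. We identify $\ch^n_{ij}$
with the cohomology of $E_{ij}$, and omit indices to denote direct sums.
Let $\pi$ be the projection onto $\ch$. Let $h$ be the map of degree
$-1$ that is inverse to $d: L \to B$ on $B$ and zero on $\ch \oplus L$.
Then
\begin{equation} \label{e:split}
    \id = \pi + dh + hd, \qquad hdh = h, \qquad
    h^2 = h\pi = \pi h = d\pi = \pi d = 0.
\end{equation}
These operators act on each $E(J)$ through the first factor, and commute
with the maps $u: E(R) \to E(S)$ induced by morphisms $u: R \to S$.

Assume that $\ch^1$ is finite dimensional, and choose a basis $\xi_1,
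\dots, \xi_r$ with each $\xi_l$ in some $\ch^1_{ij}$. To $\xi_l$ we
attach a dual variable $t_l = e_i t_l e_j$. A \emph{monomial} is a
product of one or more variables with matching adjacent idempotents. The
\emph{free formal matrix ring} $T \in \cacat p$ consists of all formal
linear combinations of the $e_i$ and the monomials. For monomials $w \in
T_{ij}$, we define $y_w \in E^1_{ij}$ by recursion on the length. We put
$y_{t_l} = \xi_l$, and for $w$ of length at least two,
\begin{equation} \label{e:rec}
    z_w = \sum_{w = w'w''} y_{w'} \, y_{w''}, \qquad y_w = -h(z_w),
    \qquad \mas w = \pi(z_w) \in \ch^2_{ij}.
\end{equation}
Let $H \in \cacat p$ be the quotient of $T$ by the closure of the ideal
generated by the series $f_\lambda = \sum_{w \in T_{ij}} \lambda(\mas w)
\, w$, for all $i,j$ and all $\lambda \in (\ch^2_{ij})^*$.

A morphism $v: T \to R$ with $R \in \acat p$ kills a power of $I(T)$,
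and is given by an arbitrary choice of the elements $v(t_l) \in I_{ij}$.
Hence $v \mapsto \xi(v) = \sum \xi_l \otimes v(t_l)$ is a bijection
$\mor(T,R) \to \ch^1(I)$. The sum $y(v) = \sum y_w \otimes v(w) \in
E^1(I)$ is finite, and (\ref{e:rec}) gives
\begin{equation} \label{e:fix}
    y(v) = \xi(v) - h(y(v)^2), \qquad
    \pi(y(v)^2) = \sum_w \mas w \otimes v(w).
\end{equation}
Applying $\lambda \otimes \id$ to the last sum gives $v(f_\lambda)$. So
$v$ factors through $H$ if and only if $\pi(y(v)^2) = 0$.

\begin{lem} \label{l:slice}
The map $v \mapsto y(v)$ is a bijection from $\mor(H,R)$ onto $\{ x \in
\mc(R): hx = 0 \}$, natural in $R \in \acat p$.
\end{lem}
\begin{proof}
We shall twice use the following remark. If $z = h(za + bz)$ with $z \in
E(R)$ and $a,b \in E(I)$, then $z = 0$, since $z \in E(I^n)$ implies $z
\in E(I^{n+1})$.

Let $v \in \mor(T,R)$, $y = y(v)$ and $\kappa = dy + y^2$. By
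(\ref{e:split}) and (\ref{e:fix}), we have $hy = 0$ and $\pi y =
\xi(v)$, so $y$ determines $v$. Moreover, $\kappa = y^2 - dh(y^2) =
\pi(y^2) + hd(y^2)$, and $d(y^2) = (dy)y - y(dy) = \kappa y - y \kappa$.
Thus
\begin{equation} \label{e:curv}
    \kappa = \pi(y^2) + h(\kappa y - y \kappa).
\end{equation}
If $v$ factors through $H$, then $\pi(y^2) = 0$, and the remark gives
$\kappa = 0$.

Conversely, let $x \in \mc(R)$ with $hx = 0$. Define $v \in \mor(T,R)$
by $\xi(v) = \pi x$, and let $y = y(v)$. Then $x = \pi x + hdx = \xi(v)
- h(x^2)$, so $z = x - y$ satisfies $z = -h(zx + yz)$. Hence $x = y$.
Finally $\pi(y^2) = -\pi dx = 0$, so $v$ factors through $H$.
\end{proof}

\begin{lem} \label{l:gauge}
Let $u: R \to S$ be a morphism in $\acat p$, and let $x \in \mc(R)$
satisfy $h(ux) = 0$. Then the $G(R)$-orbit of $x$ contains an element
$x'$ with $hx' = 0$ and $ux' = ux$.
\end{lem}
\begin{proof}
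Suppose that $hx \in E^0(I^n)$, as is the case for $n = 1$, and let $x_1
= x \cdot (1 - hx)$. Since $u(1 - hx) = 1$, we have $ux_1 = ux$. Modulo
$E(I^{n+1})$, we have $x_1 \equiv x - dhx$, and therefore $hx_1 \equiv
hx - hdhx = 0$. We repeat this step until $I^n = 0$.
\end{proof}

\begin{thm} \label{t:hull}
Let $E$ be a matric dg algebra with $\dim_k \ch^1 < \infty$. Then $H$,
with the morphism $\mor(H,-) \to \defm E$ induced by $v \mapsto y(v)$,
is a pro-representing hull of $\defm E$.
\end{thm}
\begin{proof}
Let $u: R \to S$ be surjective, and let $v \in \mor(H,S)$ and $x \in
\mc(R)$ be such that $ux$ and $y(v)$ lie in the same orbit. Since $G(R)
\to G(S)$ is surjective, we may move $x$ within its orbit so that $ux =
y(v)$. By lemma \ref{l:gauge}, we may also assume that $hx = 0$. By
lemma \ref{l:slice}, $x = y(v')$ for some $v' \in \mor(H,R)$, and
$y(uv') = y(v)$ forces $uv' = v$. This proves (i).

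If $I^2 = 0$, then $\mc(R) = B^1(I) \oplus \ch^1(I)$ and $x \cdot (1 +
\gamma) = x + d\gamma$. Each orbit therefore contains exactly one
element killed by $h$, and (ii) follows from lemma \ref{l:slice}.
\end{proof}

We remark that the elements $\mas w$ are generalized Massey products in
the sense of \cite{laud02} and \cite{erik10}: they are the coefficients
of an \emph{obstruction morphism}, here $\lambda \mapsto f_\lambda$. To
see this, let $R \to S$ be a surjection with kernel $K$ such that $KI =
IK = 0$. Lift a given $v: H \to S$ to $\tilde v: T \to R$, and put $y =
y(\tilde v)$. Then $\kappa = dy + y^2$ lies in $E^2(K)$, so
(\ref{e:curv}) reduces to
    \[ \kappa = \sum_w \mas w \otimes \tilde v(w) \in \ch^2(K). \]
The other cochains lifting $y(v)$ are $y + z$ with $z \in E^1(K)$, and
for them $\kappa$ is replaced by $\kappa + dz$. So this sum is precisely
the obstruction for lifting $y(v)$ to $R$. If $\ch^2$ is finite
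dimensional and $T^2$ denotes the free formal matrix ring on its dual,
then $\lambda \mapsto f_\lambda$ defines a morphism $T^2 \to T$, and $H
= T \widehat\otimes_{T^2} k^p$ as in \cite{erik10}.

\section{Global Hochschild cohomology} \label{s:coh}

Let $\ccat$ be a small category and let $\sa$ be a presheaf of
$k$-algebras on $\ccat$. Following \cite{erik10}, presheaves are
covariant functors. A \emph{string} of type $(m,n)$ is a sequence
$(\phi;a) = (\phi_1, \dots, \phi_m; a_1, \dots, a_n)$, where
    \[ c_0 \xleftarrow{\phi_1} c_1 \xleftarrow{\phi_2} \cdots
    \xleftarrow{\phi_m} c_m \]
is a chain of morphisms in $\ccat$ (an object, if $m = 0$) and $a_1,
\dots, a_n \in \sa(c_m)$. We write $|\phi|$ for the composition of the
chain, and $\psi a$ for the result of applying $\sa(\psi)$ to each entry
of $a$.

For a family $\sh V = \{ \sh V(c): c \in \ccat \}$ of vector spaces, let
$\cc^{m,n}(\sh V)$ be the space of functions $f$ on strings of type
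$(m,n)$ that are multilinear in $a$ and have values $f(\phi;a) \in
\hmm_k(\sh V(c_m), \sh V(c_0))$. We extend $f$ by zero to strings of
other types, and grade $\cc(\sh V) = \bigoplus \cc^{m,n}(\sh V)$ by
$m+n$. The product of $f \in \cc^{m,n}(\sh V)$ and $f' \in
\cc^{m',n'}(\sh V)$ is the element of $\cc^{m+m',n+n'}(\sh V)$ given by
    \[ (ff')(\phi,\phi';a,a') = (-1)^{nm'} f(\phi; |\phi'| a) \circ
    f'(\phi';a'), \]
where the blocks $\phi, \phi', a, a'$ have lengths $m, m', n, n'$. The
identity maps form a unit. The product is associative, since both
bracketings of $ff'f''$ have the value
    \[ (-1)^{nm' + nm'' + n'm''} f(\phi; |\phi'| |\phi''| a) \circ
    f'(\phi'; |\phi''| a') \circ f''(\phi'';a''). \]
We also define an operator $\delta$ of degree one by
    \[ (\delta f)(s_1, \dots, s_N) = \sum_l (-1)^l f(s_1, \dots, s_l
    s_{l+1}, \dots, s_N), \]
where the sum is over those $l$ for which the entries $s_l, s_{l+1}$ of
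the string are both morphisms or both algebra elements.

\begin{lem} \label{l:leibniz}
We have $\delta(ff') = (\delta f) f' + (-1)^{m+n} f (\delta f')$.
\end{lem}
\begin{proof}
In each term on the left, two neighbours are merged, and the result is
the $l$'th entry of one of the blocks $\phi, a, \phi', a'$ for some $l$.
Merging does not change $|\phi'|$, and $\sa(|\phi'|)$ is multiplicative.
So up to sign, the blocks $\phi, a$ give the terms of $(\delta f)f'$,
and the blocks $\phi', a'$ give those of $f(\delta f')$. The exponents
of $-1$ are
\[
\begin{array}{c|l|l}
    \text{block} & \text{left side} & \text{right side} \\ \hline
    \phi  & l + nm'           & l + nm' \\
    a     & (m+m'+l) + nm'    & (m+l) + (n+1)m' \\
    \phi' & (m+l) + nm'       & (m+n) + l + n(m'+1) \\
    a'    & (m+m'+n+l) + nm'  & (m+n) + (m'+l) + nm'
\end{array}
\]
and they agree modulo $2$ in each row.
\end{proof}

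Now let $\sh F_1, \dots, \sh F_p$ be presheaves of left $\sa$-modules,
let $\sh V = \bigoplus \sh F_i$, and put $E = \cc(\sh V)$. The structure
of $\sh V$ is recorded by a single element $\mu \in E^1$, where
$\mu(\phi) = \sh V(\phi)$ and $\mu(a)$ is multiplication by $a$. We
define
\begin{equation} \label{e:d}
    df = \delta f + \mu f - (-1)^{m+n} f \mu \qquad \text{for } f \in
    \cc^{m,n}(\sh V).
\end{equation}
Let $e_i \in E^0$ be the projection onto $\sh F_i$.

\begin{prop} \label{p:dga}
$E$ is a matric dg algebra, and the cohomology of $E_{ij}$ is the global
Hochschild cohomology $\hh^*(\ccat, \sa, \shhom_k(\sh F_j, \sh F_i))$.
\end{prop}
\begin{proof}
Expanding (\ref{e:d}), we find that the two components of $df$ are
\begin{align*}
    (df)(\phi_1, \dots, \phi_{m+1}; a) = {} & \mu(\phi_1) f(\phi_2,
    \dots, \phi_{m+1}; a) \\
    & + \textstyle\sum_{l=1}^m (-1)^l f(\dots, \phi_l \phi_{l+1},
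    \dots; a) \\
    & + (-1)^{m+1} f(\phi_1, \dots, \phi_m; \phi_{m+1} a) \,
    \mu(\phi_{m+1}), \\
    (-1)^m (df)(\phi; a_1, \dots, a_{n+1}) = {} & \mu(|\phi| a_1)
    f(\phi; a_2, \dots, a_{n+1}) \\
    & + \textstyle\sum_{l=1}^n (-1)^l f(\phi; \dots, a_l a_{l+1},
    \dots) \\
    & + (-1)^{n+1} f(\phi; a_1, \dots, a_n) \, \mu(a_{n+1}).
\end{align*}
On $E_{ij}$, these are the simplicial and the Hochschild differentials
of the double complex that defines $\hh^*(\ccat, \sa, \shhom_k(\sh F_j,
\sh F_i))$. (In \cite{erik10}, chains are numbered from the other end.
This multiplies the first differential by $(-1)^{m+1}$, and rescaling
$\cc^{m,n}$ by $(-1)^{m(m+1)/2}$ identifies the total complexes.) In
particular, $d^2 = 0$. By lemma \ref{l:leibniz}, $d$ is the sum of a
derivation and a graded commutator, hence a derivation. Finally, $de_i =
\mu e_i - e_i \mu = 0$.
\end{proof}

\section{Deformations of presheaves of modules} \label{s:presh}

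We keep the notation of section \ref{s:coh}. For $R \in \acat p$ and $c
\in \ccat$, consider the projective right $R$-module $\sh V_R(c) =
\bigoplus_i \sh F_i(c) \otimes_k e_i R$. A \emph{lifting} of $\sfam = \{
\sh F_1, \dots, \sh F_p \}$ to $R$ is a presheaf $\sh F_R$ of $\sa$-$R$
bimodules, with $k$ acting centrally, together with isomorphisms
$\eta_i: (\sh F_R / \sh F_R I) e_i \to \sh F_i$ of presheaves of
$\sa$-modules. It is required to be \emph{$R$-free}, in the sense that
$\sh F_R(c) \cong \sh V_R(c)$ as right $R$-modules for all $c$. An
equivalence of liftings is an isomorphism compatible with the $\eta_i$,
and $\defs(R)$ is the set of equivalence classes. A morphism $R \to S$
acts by $- \otimes_R S$.

\begin{prop} \label{p:mc}
There is an isomorphism of functors $\defs \cong \defm E$.
\end{prop}
\begin{proof}
Since $R$ is finite dimensional, we have
    \[ \hmm_R(\sh V_R(c), \sh V_R(c')) = \bigoplus_{i,j} \hmm_k(\sh
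    F_j(c), \sh F_i(c')) \otimes_k R_{ij}, \]
and $- \otimes_k R_{ij}$ commutes with products. So $E(R)$ is the
subalgebra of $\cc(\sh V_R)$ of cochains with $R$-linear values, and
$E(I)$ consists of those that vanish modulo $I$. We write $\mu$ also for
$\sum e_i \mu \otimes e_i$, so that (\ref{e:d}) holds in $E(R)$.

Given a lifting, choose isomorphisms $\sh F_R(c) \cong \sh V_R(c)$.
After correcting them by $k$-linear automorphisms of the spaces $\sh
F_i(c)$, we may assume that they reduce to the $\eta_i$. The restriction
maps and the action of $\sa$ then form a cochain $\nu = \mu + x$ with $x
\in E^1(I)$. For any cochain of this form, the three components of
$\delta\nu + \nu^2$ are
\begin{equation} \label{e:axioms}
    \nu(\phi)\nu(\psi) - \nu(\phi\psi), \quad
    \nu(\phi)\nu(a) - \nu(\phi a)\nu(\phi), \quad
    \nu(a)\nu(b) - \nu(ab).
\end{equation}
Their vanishing expresses all the axioms for a presheaf of $\sa$-modules
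except $\nu(\id_c) = \nu(1) = \id$. These follow as well, because
$\nu(\id_c)$ and $\nu(1)$ are then idempotent, and they are invertible
since they reduce to the identity modulo $I$. As $\delta\mu + \mu^2 =
0$, we have $\delta\nu + \nu^2 = dx + x^2$. Hence $\mu + x$ defines a
lifting if and only if $x \in \mc(R)$.

An equivalence from $\mu + x'$ to $\mu + x$ is an element $g \in G(R)$
with $g(\mu + x') = (\mu + x)g$. Since $dg = \mu g - g \mu$, this says
that $x' = x \cdot g$. Finally, extension of scalars along $u: R \to S$
takes $\mu + x$ to $\mu + ux$.
\end{proof}

\begin{proof}[Proof of theorem \ref{i:presh}]
Apply theorem \ref{t:hull} to $E$, and use propositions \ref{p:dga} and
\ref{p:mc}.
\end{proof}

The proof also gives the versal family, whose structure maps are $\mu +
\sum y_w \otimes w$. Up to the sign conventions, (\ref{e:axioms}) is the
obstruction cocycle of \cite{erik10}, so the obstructions computed by
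the products $\mas w$ are the ones considered there.

\section{Deformations of quasi-coherent sheaves of modules}
\label{s:qcoh}

Let $(X,\sa)$ be a ringed space over $k$, and let $\qcoh \sa$ be the
category of sheaves of left $\sa$-modules that are locally cokernels of
maps of free modules. An open set $U$ is \emph{$\sa$-affine} if
$\Gamma(U,-)$ is an equivalence from $\qcoh{\sa|_U}$ to the category of
left $\sa(U)$-modules, and quasi-coherent sheaves on $U$ have no higher
cohomology. We shall only need the first condition. An open cover $\oc
U$ is \emph{good} if each finite intersection of its members is a union
of members. We fix a good cover $\oc U$ by $\sa$-affine open sets, and
regard it as a category with one morphism $U \to V$ for each inclusion
$U \supseteq V$. Let $\rho: \qcoh \sa \to \presh(\oc U, \sa)$ be the
restriction to presheaves of $\sa$-modules on $\oc U$.

For a finite family $\sfam$ in $\qcoh \sa$, the functor $\defs^{qc}$ is
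defined as in section \ref{s:presh}, with $\sh F_R$ quasi-coherent, $\sh
F_R / \sh F_R I$ the quotient sheaf, and $\sh F_R(U) \cong \sh V_R(U)$
for $U \in \oc U$. We remark that this is how $R$-freeness has to be
read in \cite{erik10}, where $\defs^{qc}$ is identified with
deformations of modules in the affine case. It cannot be imposed on all
open sets. For instance, the non-split self-extension of $\sh O_X$ on an
elliptic curve is a first order deformation of $\sh O_X$ whose space of
global sections has dimension one.

We call $\sh P \in \presh(\oc U, \sa)$ \emph{cartesian} if the map
$\beta_{VU}: \sa(V) \otimes_{\sa(U)} \sh P(U) \to \sh P(V)$ is bijective
for all $U \supseteq V$ in $\oc U$. The next lemma is the usual gluing
argument, which is also the one indicated in \cite{erik10}.

\begin{lem} \label{l:glue}
The functor $\rho$ is an equivalence from $\qcoh \sa$ onto the full
subcategory of cartesian presheaves, and it takes sheaf cokernels to
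presheaf cokernels.
\end{lem}
\begin{proof}
For $U \in \oc U$, the functor $M \mapsto M^\sim = \sa|_U
\otimes_{\sa(U)} M$ is left adjoint to $\Gamma(U,-)$. It preserves
cokernels and free presentations, so it has quasi-coherent values and is
quasi-inverse to $\Gamma(U,-)$ on $\qcoh{\sa|_U}$. In particular, the
cokernel of a morphism $\sh F \to \sh G$ in $\qcoh \sa$ restricts to
$\coker(\sh F(U) \to \sh G(U))^\sim$ on $U$, which gives the last
assertion.

A morphism $\rho \sh F \to \rho \sh G$ amounts to morphisms $\sh F|_U
\to \sh G|_U$ compatible with the inclusions in $\oc U$. These agree on
overlaps since $\oc U$ is good, so $\rho$ is fully faithful.

For any presheaf $\sh P$, the maps $\theta_{VU} = \beta_{VU}^\sim: \sh
P(U)^\sim|_V \to \sh P(V)^\sim$ satisfy $\theta_{WV} \theta_{VU} =
\theta_{WU}$ on $W$, and $\sh P$ is cartesian if and only if they are
all isomorphisms. This holds for $\sh P = \rho \sh F$, where source and
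target are both $\sh F|_V$. Conversely, let $\sh P$ be cartesian and let
$U, U' \in \oc U$. The isomorphisms $\theta_{WU'}^{-1} \theta_{WU}$, for
$W \subseteq U \cap U'$ in $\oc U$, are compatible with shrinking $W$.
As $\oc U$ is good, they glue to an isomorphism $\sh P(U)^\sim \cong \sh
P(U')^\sim$ over $U \cap U'$. The cocycle condition holds on each member
of $\oc U$ contained in a triple intersection, hence on the whole of it.
So the sheaves $\sh P(U)^\sim$ glue to a quasi-coherent sheaf $\sh F$
with $\rho \sh F \cong \sh P$.
\end{proof}

\begin{lem} \label{l:cart}
Any lifting $\sh P$ to $R \in \acat p$ of a family of cartesian
presheaves is cartesian.
\end{lem}
\begin{proof}
The map $\beta_{VU}$ is right $R$-linear and bijective modulo the
nilpotent ideal $I$, so it is surjective. It splits, since $\sh P(V)$ is
a projective $R$-module. Its kernel $N$ therefore satisfies $N = NI$,
and $N = 0$.
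\end{proof}

\begin{proof}[Proof of theorem \ref{i:qc}]
The quotient $\sh F_R / \sh F_R I$ is the cokernel of the map $\sh
F_R^{\oplus s} \to \sh F_R$ given by a basis of $I$, so its formation
commutes with $\rho$. By lemma \ref{l:glue}, $\rho$ therefore identifies
quasi-coherent liftings of $\sfam$ and their equivalences with cartesian
liftings of $\rho \sfam$ and their equivalences. By lemma \ref{l:cart},
these are all the liftings of $\rho \sfam$. The functor $- \otimes_R S$
is also given by a cokernel, using a finite presentation of $S$ as a
left $R$-module, so the identification is natural in $R$. Hence
$\defs^{qc} \cong \defm{\rho \sfam}$, and we apply theorem \ref{i:presh}
with $\ccat = \oc U$.
\end{proof}

\section{Calculations for a truncated polynomial ring}
\label{s:example}

We illustrate the recursion (\ref{e:rec}) in a case where the first
non-zero product has any given length $N \ge 2$. Let $\ccat$ have one
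object and one morphism, let $\sa = k[s]/(s^N)$, and let $\sfam$ consist
of the module $k = \sa/(s)$. Then $d$ vanishes on $E^0$, and for $y \in
E^1$ we have $(dy)(\id,\id) = y(\id)$, $(dy)(\id;a) = 0$ and
    \[ (dy)(a,b) = a(0) \, y(b) - y(ab) + y(a) \, b(0). \]
For $0 < l < N$, let $\alpha_l \in \cc^{0,1}$ take $a$ to its
coefficient of $s^l$. We see that $\alpha_1$ spans the space of
$1$-cocycles, so $T = k[[t]]$, and that $d\alpha_l = -\sum_{0<i<l}
\alpha_i \alpha_{l-i}$.

Let $\xi_1 = \alpha_1$, and choose $L^1$ to contain $\alpha_2, \dots,
\alpha_{N-1}$. Then (\ref{e:rec}) gives $z_{t^l} = -d\alpha_l$, $y_{t^l}
= \alpha_l$ and $\mas{t^l} = 0$ for $2 \le l < N$. The next cochain
$z_{t^N} = \sum_{0<i<N} \alpha_i \alpha_{N-i}$ is a cocycle by the
Leibniz rule. It has the value $1$ at $(s^{N-1},s)$, where every
coboundary vanishes, so $\mas{t^N} \neq 0$. Thus every $f_\lambda$ is
divisible by $t^N$, one of them is a unit times $t^N$, and $H =
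k[[t]]/(t^N)$. In the versal family, $a \in \sa$ acts as $a(0) + \sum
\alpha_l(a) \, t^l = a(t)$.

\end{document}
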